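\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cc}{\mathbb{C}}

\title{The free anti-commutator formula by counting free copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a$ and $b$ be free random variables. Perales expressed $\kappa_n(ab+ba)$ as a sum over the non-crossing partitions of $\{1,\dots,2n\}$ whose associated graph is connected and bipartite. We give a short proof: expand the $n$-th moment of a sum of $N$ free copies of $ab+ba$ in two ways, and compare the coefficients of $N$. The proof needs no formula for cumulants of products, no M\"obius inversion and no lattice operations. Perales' second description of the index set, through Kreweras complements, follows from a parity count.
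\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem of the anti-commutator}

Speicher's free cumulants $(\kappa_n)_{n\geq1}$ are additive on sums of free random variables \cite{Spe}. Their behaviour under other polynomial operations is harder to describe. Nica and Speicher treated the commutator in \cite{NS98}. For the anti-commutator $ab+ba$, the Boolean cumulants were found by Fevrier, Mastnak, Nica and Szpojankowski \cite{FMNS}, and the free cumulants by Perales \cite{Per}.

The proof in \cite{Per} starts from the Krawczyk--Speicher formula for multivariate cumulants with products as arguments \cite{KS}. That formula produces a condition on a join in the lattice of non-crossing partitions. The join is identified with a join in the lattice of all partitions, and the condition is translated into the connectedness of a graph. Finally one determines which words in $ab$ and $ba$ contribute to each partition. This is the only earlier proof that we know. The second order version due to Munoz George and Perales \cite{MP} follows the same route.

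\subsection{The formula and a shorter proof}

We write $[m]:=\{1,\dots,m\}$, and $\NC(m)$ for the set of non-crossing partitions of $[m]$. The following objects are those of \cite[Definition 1.1]{Per}, where the graph is traced back to \cite{MS}.

\begin{defi}
\begin{enumerate}
\item[1.] The multigraph $\GG_\pi$ of a partition $\pi\in\NC(2n)$ has one vertex for each block. Its $k$-th edge, for $k\in[n]$, joins the block of $2k-1$ to the block of $2k$, and may be a loop.
\item[2.] The set $\XX_{2n}$ consists of those $\pi\in\NC(2n)$ for which $\GG_\pi$ is connected and bipartite. For such $\pi$, the two sides of the bipartition are called $\pi'$ and $\pi''$, with the block of $1$ in $\pi'$.
\item[3.] The set $\YY_{2n}$ consists of those $\sigma\in\NC(2n)$ in which each block either contains exactly one odd number, or contains no odd number and has even size.
\end{enumerate}
\end{defi}

Our purpose is to prove the main theorem of \cite{Per}.

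\begin{thm}[{\cite[Theorem 1.4]{Per}}]\label{thm.main}
Let $a$ and $b$ be free random variables in a non-commutative probability space. For all $n\geq1$,
\begin{equation}\label{eq.main}
\kappa_n(ab+ba)=\sum_{\pi\in\XX_{2n}}\Bigg(\prod_{V\in\pi'}\kappa_{|V|}(a)\prod_{W\in\pi''}\kappa_{|W|}(b)+\prod_{V\in\pi'}\kappa_{|V|}(b)\prod_{W\in\pi''}\kappa_{|W|}(a)\Bigg).
\end{equation}
\end{thm}

The sum can also be indexed by $\YY_{2n}$, by way of the Kreweras complement $Kr$. We prove this form of the result too.

\begin{prop}[{\cite[Proposition 1.2]{Per}}]\label{prop.Y}
The map $Kr$ restricts to a bijection from $\YY_{2n}$ onto $\XX_{2n}$.
\end{prop}

The idea for Theorem \ref{thm.main} is to add $N$ free copies of $ab+ba$. The part of the $n$-th moment that is linear in $N$ is the $n$-th cumulant. When the same moment is expanded in the copies of $a$ and $b$, each component of $\GG_\pi$ chooses a copy and so contributes a factor $N$. The linear part therefore consists of the connected graphs. Nothing has to be known about how the components are positioned relative to each other.

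The only input is Speicher's rule for the mixed moments of free variables, which \cite{Per} also uses, together with the existence of free copies. The textbook proof of this rule goes through cumulants of products. We therefore include a direct proof from the definition of freeness, which constructs the copies at the same time. Thus the product formula is not used even indirectly.

The use of copies is an established technique. Lehner \cite{Leh} built a general theory of non-commutative cumulants, including a product formula, on exchangeable copies. Hasebe and Saigo \cite[Section 3]{HS} define cumulants as the coefficient of $N$ in the moments of a sum of $N$ independent copies. In physics, the same coefficient selects the connected diagrams in the replica proof of the linked cluster theorem \cite{NO}. What we add is the observation that this device yields \eqref{eq.main} directly.

Section \ref{sec.prelim} contains the background. Theorem \ref{thm.main} is proved in Section \ref{sec.formula}, and Proposition \ref{prop.Y}, independently, in Section \ref{sec.Y}.

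\section{Preliminaries}\label{sec.prelim}

\subsection{Partitions}

A partition of $[m]$ is \emph{non-crossing} if there are no $p<q<p'<q'$ with $p,p'$ in one block and $q,q'$ in another. The number of blocks of $\pi$ is $|\pi|$.

The Kreweras complement is needed only in Section \ref{sec.Y}. Let $S_\pi$ be the permutation that cycles through each block of $\pi$ in increasing order, and let $\gamma$ be the cycle $(1,2,\dots,m)$. Then $Kr$ is the bijection of $\NC(m)$ determined by the first of the identities
\begin{equation}\label{eq.Kr}
S_{Kr(\sigma)}=S_\sigma^{-1}\circ\gamma,\qquad |\sigma|+|Kr(\sigma)|=m+1.
\end{equation}
Both are standard; see \cite[Lecture 9 and Exercise 18.25]{NS}.

\subsection{Free cumulants}

A \emph{non-commutative probability space} $(\cA,\varphi)$ is a unital complex algebra with a unital linear functional. Neither positivity nor traciality is assumed. The \emph{distribution} of $u\in\cA$ is its sequence of moments $\varphi(u^m)$, and its \emph{free cumulants} are defined recursively by
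\begin{equation}\label{eq.mc}
\varphi(u^m)=\sum_{\pi\in\NC(m)}\prod_{V\in\pi}\kappa_{|V|}(u),\qquad m\geq1.
\end{equation}

Unital subalgebras $\cA_i$ are \emph{free} if $\varphi(y_1\cdots y_r)=0$ whenever $y_j\in\cA_{i_j}$, $\varphi(y_j)=0$, and consecutive indices $i_j$ differ. Variables are free if the unital algebras they generate are free. The mixed moments of free variables are determined by their individual distributions: expand $\varphi\big(\prod_j(y_j-\varphi(y_j))\big)=0$ and use induction on the number of factors.

We call $\pi\in\NC(m)$ \emph{adapted} to a word $s_1\cdots s_m$ if, for each block $V$, all positions in $V$ carry the same letter. This letter is denoted by $s(V)$.

\begin{thm}[{\cite{Spe}; see \cite[Lectures 5, 6 and 11]{NS}}]\label{thm.Speicher}
Let $(u_s)_{s\in S}$ be random variables in $(\cA,\varphi)$.
\begin{enumerate}
\item[1.] Some non-commutative probability space contains variables $(t_s)_{s\in S}$ such that each $t_s$ is distributed as $u_s$, and pairwise disjoint subfamilies of $(t_s)$ generate free unital algebras.
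\item[2.] If the $u_s$ are free, then
\begin{equation}\label{eq.rule}
\varphi(u_{s_1}\cdots u_{s_m})=\sum_{\substack{\pi\in\NC(m)\\ \text{adapted to }s_1\cdots s_m}}\ \prod_{V\in\pi}\kappa_{|V|}(u_{s(V)}).
\end{equation}
\end{enumerate}
\end{thm}

This result is classical, and a reader who knows it can go straight to Section \ref{sec.formula}. We claim no novelty for the inclusion--exclusion argument below.

\begin{proof}
Define a unital linear functional $\psi$ on the algebra $\cc\langle t_s:s\in S\rangle$ of non-commutative polynomials by letting $\psi(t_{s_1}\cdots t_{s_m})$ be the right side of \eqref{eq.rule}. Call the product there the \emph{weight} of $\pi$. By \eqref{eq.mc}, $t_s$ is distributed as $u_s$.

Fix pairwise disjoint subsets of $S$. Let $w_1,\dots,w_r$ be non-empty monomials, each in the variables of one subset, with consecutive monomials coming from different subsets. By linearity, Part 1 follows if $\psi\big(\prod_j(w_j-\psi(w_j))\big)=0$.

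Let $I_j$ be the interval of positions that $w_j$ occupies in $w_1\cdots w_r$. Say that an adapted partition \emph{isolates} $I_j$ if $I_j$ is a union of its blocks. A block inside an interval cannot cross a block outside it. So, for $J\subset[r]$, the adapted partitions that isolate every $I_j$ with $j\in J$ have total weight $\prod_{j\in J}\psi(w_j)\cdot\psi\big(\prod_{j\notin J}w_j\big)$. By inclusion--exclusion, $\psi\big(\prod_j(w_j-\psi(w_j))\big)$ is the total weight of the adapted partitions that isolate no $I_j$.

There are no such partitions. If no block meets two intervals, then all the intervals are isolated. Otherwise choose a block $V$ meeting $I_j$ and $I_k$, with $k-j>0$ as small as possible. By adaptedness, $V$ misses $I_{j+1}$, so $k\geq j+2$. A block meeting $I_{j+1}$ cannot cross $V$, so it lies in $I_j\cup\dots\cup I_k$. By minimality it lies in $I_{j+1}$. Hence $I_{j+1}$ is isolated, and Part 1 is proved.

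If the $u_s$ are free, then $(u_s)$ and $(t_s)$ are free families with the same individual distributions. Their mixed moments therefore agree, which is Part 2.
\end{proof}

\section{A formula for the anti-commutator}\label{sec.formula}

A \emph{colouring} of $\GG_\pi$ assigns to each vertex one of the two symbols $a,b$. It is \emph{proper} if the two ends of every edge receive different symbols. Let $c(\pi)$ be the number of connected components of $\GG_\pi$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $x:=ab+ba$ and let $N\geq1$. By Theorem \ref{thm.Speicher}, take free variables $a_1,b_1,\dots,a_N,b_N$ in a space with functional $\psi$, where each $a_i$ is distributed as $a$, each $b_i$ is distributed as $b$, and the pairs $\{a_i,b_i\}$ generate free algebras. Then the variables $x_i:=a_ib_i+b_ia_i$ are free, and each is distributed as $x$. We compute the $n$-th moment of $X:=x_1+\dots+x_N$ by applying \eqref{eq.rule} in two ways.

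\smallskip
\textbf{Words in the $x_i$.} The power $X^n$ is the sum of all words of length $n$ in $x_1,\dots,x_N$. A partition $\rho\in\NC(n)$ is adapted to exactly $N^{|\rho|}$ of them, so
\begin{equation}\label{eq.first}
\psi(X^n)=\sum_{\rho\in\NC(n)}N^{|\rho|}\prod_{B\in\rho}\kappa_{|B|}(x).
\end{equation}

\textbf{Words in the $a_i$ and $b_i$.} The power $X^n$ is also the sum of all words of length $2n$ in which each pair of positions $2k-1,2k$ reads $a_ib_i$ or $b_ia_i$, for some $i$ depending on $k$. Such a word to which $\pi\in\NC(2n)$ is adapted is the same as a labelling of the vertices of $\GG_\pi$ in which every edge joins some $a_i$ to the matching $b_i$. This in turn is a proper colouring $f$, together with one index $i\in[N]$ for each component. Hence
\begin{equation}\label{eq.second}
\psi(X^n)=\sum_{\pi\in\NC(2n)}N^{c(\pi)}\sum_{f\text{ proper}}\ \prod_{V\in\pi}\kappa_{|V|}(f(V)).
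\end{equation}

The right sides of \eqref{eq.first} and \eqref{eq.second} are polynomials in $N$ that agree at every positive integer. Their coefficients of $N$ are therefore equal:
\[
\kappa_n(x)=\sum_{\substack{\pi\in\NC(2n)\\ \GG_\pi\text{ connected}}}\ \sum_{f\text{ proper}}\ \prod_{V\in\pi}\kappa_{|V|}(f(V)).
\]
A connected $\GG_\pi$ has no proper colouring unless it is bipartite. If it is bipartite, it has exactly two, namely $a$ on $\pi'$ and $b$ on $\pi''$, or the reverse. This gives \eqref{eq.main}.
\end{proof}

\begin{exm}
For $n=2$, six partitions have a graph without loops. The partition $\{\{1,4\},\{2,3\}\}$ gives a double edge, four partitions give a path with two edges, and the partition into singletons gives two disjoint edges. So \eqref{eq.second} equals
\[
N\Big(2\kappa_2(a)\kappa_2(b)+4\kappa_2(a)\kappa_1(b)^2+4\kappa_1(a)^2\kappa_2(b)\Big)+4N^2\kappa_1(a)^2\kappa_1(b)^2,
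\]
while \eqref{eq.first} equals $N\kappa_2(x)+N^2\kappa_1(x)^2$.
\end{exm}

\begin{rem}[Quadratic forms]
Let $u_1,\dots,u_d$ be free and let $q=\sum_{j,l}w_{j,l}u_ju_l$, with arbitrary $w_{j,l}\in\cc$. Take $N$ free copies of the whole family. The index of the copy is again constant on each component of $\GG_\pi$, so the same comparison gives
\[
\kappa_n(q)=\sum_{\substack{\pi\in\NC(2n)\\ \GG_\pi\text{ connected}}}\ \sum_{f:\pi\to[d]}\ \prod_{k=1}^n w_{f(2k-1),f(2k)}\prod_{V\in\pi}\kappa_{|V|}(u_{f(V)}),
\]
where $f(p)$ is the value of $f$ on the block of $p$. This is the partition formula behind the results on quadratic forms in \cite[Section 6]{Per}.
\end{rem}

\section{The set \texorpdfstring{$\YY_{2n}$}{Y(2n)}}\label{sec.Y}

In \cite{Per}, Proposition \ref{prop.Y} is proved in two parts: a lattice argument for connectedness, and an analysis of odd cycles for bipartiteness. Both conditions can be tested at once, since $\GG_\pi$ has $2^{c(\pi)}$ proper colourings if it is bipartite and none otherwise. Thus
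\begin{equation}\label{eq.two}
\pi\in\XX_{2n}\iff\GG_\pi\text{ has exactly two proper colourings.}
\end{equation}
We count these colourings by recording where the colour changes, as in the classical duality between colourings and flows of planar graphs \cite{Tut}.

Fix $\sigma\in\NC(2n)$ and put $\pi:=Kr(\sigma)$. View a colouring $f$ of $\GG_\pi$, proper or not, as a function on $[2n]$ that is constant on the blocks of $\pi$. Reading positions modulo $2n$, set
\[
D(f):=\{p\in[2n]:f(p-1)\neq f(p)\}.
\]

\begin{lemma}\label{lem.parity}
The map $f\mapsto D(f)$ is two-to-one from the colourings of $\GG_\pi$ onto the subsets of $[2n]$ that meet every block of $\sigma$ in an even number of points.
\end{lemma}

\begin{proof}
By \eqref{eq.Kr} we have $S_\pi(p-1)=S_\sigma^{-1}(p)$, so $f(p-1)=f(S_\sigma^{-1}(p))$. For $F\in\sigma$, the number $|D(f)\cap F|$ therefore counts the colour changes in one turn around the cycle $F$ of $S_\sigma$, and it is even.

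The set $D(f)$ determines $f$ up to exchanging $a$ and $b$, so the map is two-to-one and its image has $2^{|\pi|-1}$ elements. The target has $\prod_{F\in\sigma}2^{|F|-1}=2^{2n-|\sigma|}$ elements. These two numbers agree by \eqref{eq.Kr}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.Y}]
A colouring $f$ is proper exactly when $D(f)$ contains $2,4,\dots,2n$. By Lemma \ref{lem.parity}, the number of proper colourings is $2\prod_{F\in\sigma}\nu(F)$, where $\nu(F)$ counts the subsets of $F$ that have even size and contain all the even numbers in $F$.

If $F$ contains $j\geq1$ odd numbers, then $\nu(F)=2^{j-1}$. If $F$ contains no odd number, then $\nu(F)$ is $1$ for even $|F|$ and $0$ for odd $|F|$. Hence $\prod_F\nu(F)=1$ if and only if $\sigma\in\YY_{2n}$. By \eqref{eq.two}, this says that $Kr(\sigma)\in\XX_{2n}$ if and only if $\sigma\in\YY_{2n}$. Since $Kr$ is a bijection of $\NC(2n)$, the proposition follows.
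\end{proof}

\begin{thebibliography}{FMNS20}

\bibitem[FMNS20]{FMNS}
M.~Fevrier, M.~Mastnak, A.~Nica and K.~Szpojankowski, \emph{Using Boolean cumulants to study multiplication and anti-commutators of free random variables}, Trans. Amer. Math. Soc. \textbf{373} (2020), 7167--7205.

\bibitem[HS11]{HS}
T.~Hasebe and H.~Saigo, \emph{Joint cumulants for natural independence}, Electron. Commun. Probab. \textbf{16} (2011), 491--506; arXiv:1005.3900.

\bibitem[KS00]{KS}
B.~Krawczyk and R.~Speicher, \emph{Combinatorics of free cumulants}, J. Combin. Theory Ser. A \textbf{90} (2000), 267--292.

\bibitem[Leh04]{Leh}
F.~Lehner, \emph{Cumulants in noncommutative probability theory I. Noncommutative exchangeability systems}, Math. Z. \textbf{248} (2004), 67--100; arXiv:math/0210442.

\bibitem[MS12]{MS}
J.~A.~Mingo and R.~Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. \textbf{262} (2012), 2272--2288.

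\bibitem[MP25]{MP}
D.~Munoz George and D.~Perales, \emph{Second order free cumulants: product, commutator, and anti-commutator}, arXiv:2507.21031 (2025).

\bibitem[NO88]{NO}
J.~W.~Negele and H.~Orland, \emph{Quantum Many-Particle Systems}, Addison-Wesley, 1988.

\bibitem[NS98]{NS98}
A.~Nica and R.~Speicher, \emph{Commutators of free random variables}, Duke Math. J. \textbf{92} (1998), 553--592.

\bibitem[NS06]{NS}
A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

\bibitem[Per21]{Per}
D.~Perales, \emph{On the anti-commutator of two free random variables}, arXiv:2101.09444 (2021).

\bibitem[Spe94]{Spe}
R.~Speicher, \emph{Multiplicative functions on the lattice of non-crossing partitions and free convolution}, Math. Ann. \textbf{298} (1994), 611--628.

\bibitem[Tut54]{Tut}
W.~T.~Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. \textbf{6} (1954), 80--91.

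\end{thebibliography}

\end{document}
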